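\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aconv}{\operatorname{absconv}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Polarity and the Banach--Mazur distance]{Polarity and the Banach--Mazur distance of non-symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polarity preserves the Banach--Mazur distance between origin-symmetric convex bodies. Lassak and Szarek asked for general conditions under which this remains true without symmetry. We prove that no affine invariant choice of the origin provides such a condition, even up to constants: there are bodies in $\R^n$ at distance at most $4$, each with a unique point fixed by its symmetries, whose polars about these points are at distance at least $c\sqrt{n/\log n}$. For John's point, the centroid and the Santal\'o point we find the sharp order of the distortion of small distances. In particular, bodies at distance $1+n^{-1/2}$ can have polars about their John points at distance of order $n$.
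\end{abstract}
\maketitle

\section{Introduction and notation}

Duality is one of the basic tools in the local theory of Banach spaces. An operator and its adjoint have the same norm, so two finite-dimensional normed spaces are exactly as far apart as their duals. A large part of this theory has been carried over to convex bodies that need not be centrally symmetric. In that setting the Banach--Mazur distance between $K,L\subseteq\R^n$ is
$$
d(K,L)=\min\{\lambda\geq1\,:\,K\subseteq TL\subseteq\lambda K+z\},
$$
where $T$ runs over the invertible affine maps and $z$ over $\R^n$. The role of the dual space is played by the polar body $K^\circ=\{u:\langle u,x\rangle\leq1\ \forall x\in K\}$, for $K$ containing the origin in its interior. If $K=-K$ and $L=-L$, the minimum is attained with $T$ linear and $z=0$, and therefore
\begin{equation}\label{Duality}
d(K^\circ,L^\circ)=d(K,L).
\end{equation}

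In their recent survey, Lassak and Szarek \cite[Problem 1]{LS} ask for reasonably general conditions under which \eqref{Duality} holds for non-symmetric bodies. They observe that one inequality holds if the origins are placed at the center of an optimal homothety, a point that depends on the pair. They also observe that \eqref{Duality} fails for arbitrary origins, since two translates of one body can have polars that are not affinely equivalent. This leaves open the most natural condition, namely that each body be centered at a canonical point. We show that every condition of this kind fails by a power of the dimension, and we measure the failure. For comparison, Gluskin \cite{Gl} found bodies at distance $cn$, while Bizeul and Klartag \cite{BK} proved that all distances are at most $n$ times a power of $\log n$.

We begin with an inequality that holds for every position of the origin. Let
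$$
a(K)=\min\{s\geq1\,:\,-K\subseteq sK\}
$$
be the asymmetry of $K$ about the origin. In Section \ref{SectionAsymmetry} we prove the following extension of \eqref{Duality}. The inequality is elementary, and the main assertion is its sharpness.

\begin{thm}\label{ThmAsymmetry}
If $K,L\subseteq\R^n$ are convex bodies containing the origin in their interiors, then
$$
d(K^\circ,L^\circ)\leq a(K)\,a(L)\,d(K,L).
$$
For every $1\leq s\leq\sqrt{n-1}$ there are such bodies with $a(K),a(L)\leq4s$, $d(K,L)\leq4$ and $d(K^\circ,L^\circ)\geq cs^2$.
\end{thm}

Canonical points were formalized by Gr\"unbaum \cite{G2}. They were studied, together with the associated polarities, by Meyer, Sch\"utt and Werner \cite{MSW2}, \cite{MSW3}. We will not need the continuity that is usually included in the definition.

\begin{df}
An affine invariant point is a map $p$ assigning to each convex body $K\subseteq\R^n$ an interior point $p(K)$, so that $p(TK)=Tp(K)$ for all invertible affine maps $T$. We write $K^p=(K-p(K))^\circ$ and
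$$
\omega_p(n,\varepsilon)=\sup\{d(K^p,L^p)\,:\,K,L\subseteq\R^n,\ d(K,L)\leq1+\varepsilon\}.
$$
\end{df}

The affine class of $K^p$ depends only on the affine class of $K$. Classical examples are the centroid, the Santal\'o point, which minimizes the volume of $(K-x)^\circ$, and John's point, which is the center of the ellipsoid $\mathcal E(K)$ of maximal volume in $K$. It is known that two of these points can be far apart in the same body \cite{MSW1}, \cite{H}. Here we compare the same point in two nearly equal bodies. In Section \ref{SectionClassical} we obtain

\begin{thm}\label{ThmClassical}
Let $n\geq2$ and $0<\varepsilon\leq1$. If $p$ is John's point, then
$$
c\min\{(1+n\varepsilon)^2,\,n\}\leq\omega_p(n,\varepsilon)\leq32(1+n\varepsilon)^2.
$$
If $p$ is the centroid or the Santal\'o point, then
$$
c\min\Big\{(1+n\varepsilon)^2,\,\frac n{\log n}\Big\}\leq\omega_p(n,\varepsilon)\leq32(1+n\varepsilon)^2.
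$$
\end{thm}

\begin{rmk}
For these three points, $\omega_p(n,\varepsilon_n)$ is bounded if and only if $\varepsilon_n=O(1/n)$. At $\varepsilon=n^{-1/2}$ it already equals, up to logarithms, the largest possible distance between two convex bodies.
\end{rmk}

One could hope that a better center exists, or that \eqref{Duality} survives for bodies with so many symmetries that the choice of the center is forced. Our main result, proved in Section \ref{SectionSymmetries}, excludes both possibilities.

\begin{thm}\label{ThmSymmetries}
For every $n\geq2$ there are convex bodies $K,L\subseteq\R^n$, each invariant under a group of linear maps whose only common fixed point is the origin, such that
$$
d(K,L)\leq4\qquad\text{and}\qquad d(K^\circ,L^\circ)\geq c\sqrt{\frac n{\log n}}.
$$
Every affine invariant point $p$ satisfies $p(K)=p(L)=0$. Consequently, there is no choice of affine invariant points for which $d(K^p,L^p)$ is bounded, in all dimensions, by a function of $d(K,L)$ alone.
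\end{thm}

\begin{rmk}
We do not know whether the order in Theorem \ref{ThmSymmetries} is optimal, nor whether the logarithm in Theorem \ref{ThmClassical} is needed. We also do not characterize the individual pairs that satisfy \eqref{Duality}.
\end{rmk}

The first two theorems use Gluskin's polytopes as building blocks. For the third we construct random bodies invariant under a finite group, and we show that their operators are close to the group algebra. This is in the spirit of Gluskin's method and its later developments, surveyed in \cite{MT}. The conclusion comes from a trace estimate, as in Tomczak-Jaegermann's work on the weak distance \cite{T}.

We fix some notation. The letters $c,c_0,c_1,C_0$ denote positive absolute constants, and $c$ may change from line to line. We write $|\cdot|$ for both the volume and the Euclidean norm, $h_K$ for the support function, and $\aconv S=\conv(S\cup-S)$. The unit balls of $\ell_1^m$ and $\ell_2^m$ are $B_1^m$ and $B_2^m$. We identify $\R^m$ with the first factor of $\R^m\times\R^k$. We will often use the multiplicative triangle inequality for $d$, and the inequality
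\begin{equation}\label{Difference}
d(K-K,L-L)\leq d(K,L),
\end{equation}
which follows by taking difference bodies in the definition of $d$. Standard facts on mixed volumes and polar bodies can be found in \cite{Sch}.

\section{Polarity and the asymmetry of a convex body}\label{SectionAsymmetry}

In this section we prove Theorem \ref{ThmAsymmetry}. The first lemma reduces all our lower bounds to statements about sections through the origin.

\begin{lemma}\label{Sections}
Let $K,L\subseteq\R^m\times\R^k$ be convex bodies that contain the origin in their interiors and are invariant under $(y,t)\mapsto(-y,t)$. Let $X$ and $Y$ be the polars, in $\R^m$, of $K\cap\R^m$ and $L\cap\R^m$, and let $\lambda=4d(K^\circ,L^\circ)$.
\begin{enumerate}
\item[1.] There are operators $A,B$ on $\R^m$ with $AX\subseteq Y$, $BY\subseteq\lambda X$ and $\rank(I-BA)\leq k$.
\item[2.] If $k=1$, then $d(X,Y)\leq9\lambda$.
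\end{enumerate}
\end{lemma}

\begin{proof}
The body $M=K^\circ$ has the same invariance as $K$, and its projection onto $\R^m$ is $X$. Let $U$ be the projection of $\frac12(M-M)$ onto $\R^k$. If $(y,t)\in M$, then $(-y,t)\in M$, so $(y,0)\in\frac12(M-M)$ and $(0,t)\in M$. Hence
$$
\tfrac12(X\times U)\subseteq\tfrac12(M-M)\subseteq X\times U.
$$
The same holds for $L^\circ$, with $Y$ and a symmetric body $V\subseteq\R^k$. By \eqref{Difference}, $d(X\times U,Y\times V)\leq\lambda$. These bodies are symmetric, so there is a linear map $T$ with
$$
T(X\times U)\subseteq Y\times V\subseteq\lambda T(X\times U).
$$
The upper left $m\times m$ blocks $A$ of $T$ and $B$ of $T^{-1}$ satisfy the first assertion.

If $k=1$, then $T$ maps the normed space with unit ball $X$ onto a hyperplane of the space with unit ball $Y\times V$, with distortion at most $\lambda$. The space with unit ball $Y$ is also a hyperplane there. It remains to recall that two distinct hyperplanes of a normed space are at distance at most $9$. Let $F$ be their intersection, and choose in either of them a unit vector $x$ at distance $1$ from $F$. For $f\in F$ and $t\in\R$ we have $|t|\leq\Vert f+tx\Vert$, and so
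$$
\Vert f+tx\Vert\leq\Vert f\Vert+|t|\leq3\Vert f+tx\Vert.
$$
Thus both hyperplanes are within distance $3$ of $F\oplus_1\R$.
\end{proof}

We use Gluskin's theorem \cite{Gl} in its original form. For every $m$ there are polytopes $X_1,X_2\subseteq\R^m$ with $d(X_1,X_2)\geq c_0m$, each of the form
$$
X=\aconv\{e_1,\dots,e_m,\theta_1,\dots,\theta_N\},\qquad|\theta_j|=1,\quad 1\leq N\leq C_0m.
$$
Let $n=m+1$ and consider the pyramid
$$
P=\{(y,t)\in\R^m\times\R\,:\,t\geq0,\ \Vert y\Vert_\infty\leq1-t\}.
$$
Given $D\geq1$ and $\sigma>0$, we associate with $X$ the body
\begin{equation}\label{CutPyramid}
K=\{(y,t)\in P\,:\,|\langle\theta_j,y\rangle|\leq D(1+\sigma t),\ 1\leq j\leq N\}.
\end{equation}
Let $K_1$ and $K_2$ be the bodies obtained from $X_1$ and $X_2$. The new constraints only affect the lower part of the pyramid, but they determine the polar body when the origin is close to the base.

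\begin{lemma}\label{Pyramids}
We have
$$
d(K_1,K_2)\leq\Big(1+\frac{\sqrt m}{D\sigma}\Big)^2.
$$
If $0<h_1,h_2\leq\min\{1/2,\,10/\sigma\}$, then
$$
d\big((K_1-h_1e_n)^\circ,(K_2-h_2e_n)^\circ\big)\geq\frac{cn}{D^2}.
$$
\end{lemma}

\begin{proof}
Put $\delta=\sqrt m/(\sqrt m+D\sigma)$. If $(y,t)\in P$ and $t\geq\delta$, then $|\langle\theta_j,y\rangle|\leq\sqrt m(1-t)\leq D\sigma t$. Both bodies therefore contain $(1-\delta)P+\delta e_n$, and
$$
(1-\delta)K_1+\delta e_n\subseteq K_2\subseteq P\subseteq(1-\delta)^{-1}(K_1-\delta e_n).
$$
This gives the first inequality.

For $K$ as in \eqref{CutPyramid}, the polar of $(K-he_n)\cap\R^m$ is
$$
Y=\aconv\Big\{\frac{e_i}{1-h},\ \frac{\theta_j}{D(1+\sigma h)}\,:\,i\leq m,\ j\leq N\Big\}.
$$
If $h\leq1/2$ and $\sigma h\leq10$, then $\frac1{11D}X\subseteq Y\subseteq2X$. By Lemma \ref{Sections},
$$
c_0m\leq d(X_1,X_2)\leq(22D)^2\cdot36\,d\big((K_1-h_1e_n)^\circ,(K_2-h_2e_n)^\circ\big),
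$$
which is the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAsymmetry}]
If $s=a(K)$, then $(1+1/s)K\subseteq K-K\subseteq(1+s)K$. Taking polars, $d(K^\circ,(K-K)^\circ)\leq a(K)$, and likewise for $L$. The inequality now follows from \eqref{Duality}, applied to the difference bodies, and \eqref{Difference}.

For the examples take $\sigma=s$, $D=\sqrt m/s$ and $h_1=h_2=1/(4s)$. By Lemma \ref{Pyramids}, the bodies $K_i-h_ie_n$ are at distance at most $4$ and their polars are at distance at least $cs^2$. Directly from \eqref{CutPyramid},
$$
\frac1{4s}[-1,1]^n\subseteq K_i-h_ie_n\subseteq[-1,1]^n,
$$
so their asymmetries are at most $4s$.
\end{proof}

\section{John's point, the centroid and the Santal\'o point}\label{SectionClassical}

In this section $p$ is one of these three points. We attach to it the functional
$$
v(K)=|\mathcal E(K)|,\qquad v(K)=|K|,\qquad v(K)=\frac1{\min_x|(K-x)^\circ|},
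$$
respectively. In each case $v$ is monotone under inclusion, invariant under translations and homogeneous of degree $n$. Both bounds in Theorem \ref{ThmClassical} rely on the next lemma. It is an analogue of the standard estimate for near-minimizers of a self-concordant function \cite{NN}.

\begin{lemma}\label{Stability}
Let $K\subseteq L$ be convex bodies with $v(K)\geq e^{-\eta}v(L)$. Then
$$
K-p(K)\subseteq4(1+\eta)(L-p(L)).
$$
\end{lemma}

\begin{proof}
We may assume that $p(L)=0$. Put $z=p(K)$. It suffices to show that $-z\in3(1+\eta)L$, and we may suppose that $z\neq0$.

\emph{John's point.} Assume that $\mathcal E(L)=B_2^n$. By John's theorem \cite{J}, \cite{B}, there are unit vectors $u_i$ with $h_L(u_i)=1$ and weights $\mu_i>0$ such that $\sum\mu_iu_i=0$ and $\sum\mu_iu_i\otimes u_i=I$. Write $\mathcal E(K)=z+AB_2^n$ with $A$ positive definite, and let $s_i=\langle z,u_i\rangle$. Since $\mathcal E(K)\subseteq L$, we have $\langle Au_i,u_i\rangle\leq1-s_i$. By concavity of the logarithm,
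$$
-\eta\leq\log\det A=\sum\mu_i\langle(\log A)u_i,u_i\rangle\leq\sum\mu_i\log(1-s_i).
$$
Now $\sum\mu_is_i=0$, $\sum\mu_is_i^2=|z|^2$ and $|s_i|\leq|z|$. As $-s-\log(1-s)\geq s^2/(2+2|s|)$ for $s<1$, we obtain $|z|^2\leq2\eta(1+|z|)$. Hence $|z|\leq1+2\eta$, which is enough because $B_2^n\subseteq L$.

\emph{The centroid.} Let $h_L(u)=1$ and let $Z$ be uniformly distributed in $L$. The random variable $\xi=1-\langle u,Z\rangle$ is nonnegative, has mean $1$ and has a log-concave density. Such a variable satisfies $\E\xi^k\leq k!$ for all $k$ (see \cite{KPB}), so $\E e^{\xi/2}\leq2$. By Jensen's inequality,
$$
e^{(1-\langle u,z\rangle)/2}\leq\E(e^{\xi/2}\mid Z\in K)\leq2e^\eta.
$$
Thus $\langle u,-z\rangle\leq1+2\eta$ for every such $u$.

\emph{The Santal\'o point.} In this case the centroid of $L^\circ$ is the origin. Let $U$ be uniformly distributed in $L^\circ$ and let $\xi=(n+1)\langle z,U\rangle$. The formula $|(L-z)^\circ|=\int_{L^\circ}(1-\langle z,u\rangle)^{-n-1}du$ gives
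$$
\E e^\xi\leq\frac{|(L-z)^\circ|}{|L^\circ|}\leq\frac{|(K-z)^\circ|}{|L^\circ|}\leq e^\eta.
$$
Since $\E\xi=0$ and $e^{\xi_+}\leq1+e^\xi$, it follows that $\E\xi_-=\E\xi_+\leq\log(1+e^\eta)\leq1+\eta$. Let $w$ be the maximum of $\langle-z,\cdot\rangle$ on $L^\circ$, attained at $u_0$. By Gr\"unbaum's inequality \cite{G1}, the set $M=L^\circ\cap\{\langle z,\cdot\rangle\leq0\}$ has volume at least $|L^\circ|/e$. For $t\in[0,1]$ we have $\langle-z,\cdot\rangle\geq tw$ on $(1-t)M+tu_0\subseteq L^\circ$. Therefore
$$
\E\xi_-\geq(n+1)\frac we\int_0^1(1-t)^ndt=\frac we.
$$
So $w\leq e(1+\eta)$, and $-z\in wL$.
\end{proof}

We now locate the three points of the bodies \eqref{CutPyramid}. Set $D_0=1$ for John's point, and $D_0=8\sqrt{2\log(2C_0m)}$ for the other two.

\begin{lemma}\label{Height}
Let $n\geq3$, $\sigma=n$ and $D\geq D_0$, and let $K$ be given by \eqref{CutPyramid}. Then $p(K)=he_n$ with $0<h\leq10/(n+1)$.
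\end{lemma}

\begin{proof}
By symmetry, $p(K)$ and $p(P)$ lie on the vertical axis. We will check that
\begin{equation}\label{TwoFacts}
p(P)=\frac{e_n}{n+1}\qquad\text{and}\qquad v(K)\geq\frac14v(P).
\end{equation}
Since $0\in K$ and $4(1+\log4)<10$, Lemma \ref{Stability} then gives $-he_n\in10(P-p(P))$, which is the assertion.

\emph{John's point.} The ellipsoid $\mathcal E(P)$ is invariant under the symmetries of the cube, so it is an ellipsoid of revolution. Such an ellipsoid, with center at height $t$, horizontal radius $r$ and vertical semiaxis $b$, lies in $P$ exactly when $b\leq t$ and $\sqrt{r^2+b^2}\leq1-t$. The optimal one has $t=b$ and $r^2=1-2b$, and $b(1-2b)^{(n-1)/2}$ is largest at $b=1/(n+1)$. As $r\leq1\leq D$, we have $\mathcal E(P)\subseteq K$ and so $v(K)=v(P)$.

In the other two cases let $T=D^{-1}\aconv\{\theta_1,\dots,\theta_N\}$. If $\zeta\in[-1,1]^m$ has independent symmetric coordinates, the usual estimate for a maximum of subgaussian variables gives
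\begin{equation}\label{Maximum}
\E h_T(\zeta)\leq\frac{\sqrt{2\log(2N)}}D\leq\frac18.
\end{equation}

\emph{The centroid.} The centroid of $P$ is at height $1/(n+1)$. By \eqref{Maximum} and Markov's inequality, $K$ contains at least $7/8$ of the base of $P$. It also contains the apex, so $|K|\geq\frac78|P|$.

\emph{The Santal\'o point.} The body $(P-te_n)^\circ$ is a pyramid with base $(1-t)^{-1}B_1^m$ and height $1/(t(1-t))$. Its volume is proportional to $t^{-1}(1-t)^{-n}$, which is smallest at $t=1/(n+1)$. Fix this $t$, and put $F=(1-t)^{-1}B_1^m$ and $s_0=1/(t(1-t))$. Then $n\leq s_0\leq2n$, and $|P^p|=s_0|F|/n\geq|F|$.

The body $(K-te_n)^\circ$ is the convex hull of the three sets
$$
F\times\Big\{\frac1{1-t}\Big\},\qquad\frac1{1+nt}\big(T\times\{-n\}\big),\qquad\Big\{\Big(0,-\frac1t\Big)\Big\}.
$$
Measured downwards from the first, their depths are $0$, some $s_1\in[n/2,s_0]$, and $s_0$. Consider a convex combination of points of these sets, with weights $\alpha,\beta,\gamma$, lying at depth $2nu$. From $\beta s_1+\gamma s_0=2nu$ we get $\alpha\leq1-u$ and $\beta\leq4u$. So the section at this depth is contained in $(1-u)F+4uT$.

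The facets of $B_1^m$ are congruent and lie in the hyperplanes $\langle\zeta,\cdot\rangle=1$, $\zeta\in\{-1,1\}^m$. Hence, for a uniformly random sign vector $\zeta$,
$$
\frac{V(F,\dots,F,T)}{|F|}=(1-t)\,\E h_T(\zeta)\leq\frac18.
$$
The function $r\mapsto|F+rT|^{1/m}$ is concave, so it is at most $|F|^{1/m}(1+r/8)$. Consequently
$$
|(K-te_n)^\circ|\leq2n|F|\int_0^1\Big(1-\frac u2\Big)^mdu\leq4|F|\leq4|P^p|,
$$
and \eqref{TwoFacts} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmClassical}]
If $d(K,L)\leq1+\varepsilon$, we may assume that $K\subseteq L\subseteq(1+\varepsilon)K+z$. Lemma \ref{Stability} applies to both inclusions with $\eta=n\varepsilon$. With $\rho=4(1+n\varepsilon)$ it gives
$$
K-p(K)\subseteq\rho(L-p(L))\subseteq\rho^2(1+\varepsilon)(K-p(K)).
$$
Taking polars, $d(K^p,L^p)\leq32(1+n\varepsilon)^2$.

Since $\omega_p\geq1$, for the lower bounds we may assume that $n\geq20$. Take $\sigma=n$ and $D=\max\{D_0,3/(\varepsilon\sqrt n)\}$. By Lemma \ref{Pyramids}, $d(K_1,K_2)\leq(1+\varepsilon/3)^2\leq1+\varepsilon$. By Lemma \ref{Height}, the second part of Lemma \ref{Pyramids} applies at the points $p(K_1)$ and $p(K_2)$, and
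$$
d(K_1^p,K_2^p)\geq c\min\Big\{\frac n{D_0^2},\,\frac{n^2\varepsilon^2}9\Big\}.
$$
Together with $\omega_p\geq1$, this proves the theorem.
\end{proof}

\section{Bodies whose symmetries have a unique fixed point}\label{SectionSymmetries}

We now prove Theorem \ref{ThmSymmetries}. We may assume that $n$ is large, since otherwise we can decrease $c$ and take $K=L=B_2^n$. Let $c_1$ be a small absolute constant, to be fixed in Lemma \ref{Lifting}. By Bertrand's postulate there is a prime $q\geq7$ with
$$
\frac{c_1}2\sqrt{\frac n{\log n}}\leq q\leq c_1\sqrt{\frac n{\log n}}.
$$
In this section $m=n-q+1$ and $N=m^4$. Notice that $q^2\leq m$.

For an operator $A$ on $\R^m$ we write $\tau(A)=\frac1m\operatorname{tr}A$ and $\Vert A\Vert_1=\tau((A^TA)^{1/2})$. This norm is dual to the operator norm $\Vert\cdot\Vert$ under the pairing $\tau(W^TA)$.

Let $\Gamma$ be the group of the maps $j\mapsto\alpha j+\beta$, $\alpha\neq0$, of the field $\F_q$, and let $H$ be the stabilizer of $0$. Write $m=rq+\ell$ with $0\leq\ell<q$. We let $\Gamma$ act on $\R^m=(\R^q)^r\times\R^\ell$ by permuting the coordinates of each copy of $\R^q$, and we regard its elements as orthogonal matrices. An element other than the identity fixes at most one point of $\F_q$, so
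\begin{equation}\label{Character}
0\leq\tau(g)\leq\frac{r+\ell}m\leq\frac2q\qquad(g\in\Gamma,\ g\neq I).
\end{equation}
Given unit vectors $\theta_1,\dots,\theta_N\in\R^m$ and a nonempty set $S\subseteq\Gamma$, let
$$
X_S=\conv\big(B_2^m\cup\{\pm q\,g\theta_i\,:\,g\in S,\ 1\leq i\leq N\}\big).
$$

\begin{lemma}\label{Lifting}
The vectors $\theta_i$ can be chosen so that the following holds for every $S$ and every operator $A$. If $A\theta_i\in X_S$ for all $i$, then $A=E+a$ with $\Vert E\Vert_1\leq6$ and $a\in q\aconv S$.
\end{lemma}

\begin{proof}
Choose the $\theta_i$ independently and uniformly on the sphere, and let $\Sigma=\frac mN\sum_i\theta_i\otimes\theta_i$. The squared Hilbert--Schmidt norm of $\Sigma-I$ has expectation $(m^2-m)/N\leq m^{-2}$. Thus, with probability at least $1-q^2/m^2$,
\begin{equation}\label{Covariance}
\Vert\Sigma-I\Vert\leq\frac1q.
\end{equation}

Let $\Vert W\Vert\leq1$. We say that $i$ is $t$-bad for $W$, with witness $k$, if for some $g\in\Gamma$
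$$
\big|\langle W\theta_i,g\theta_k\rangle-\delta_{ik}\,\tau(W^Tg)\big|>t.
$$
Fix $g$ and $k$, and also $\theta_k$ if $k\neq i$. The expression inside the absolute value is then a $2$-Lipschitz function of $\theta_i$ with mean zero. By concentration of measure on the sphere, its absolute value exceeds $1/q$ with probability at most $2e^{-cm/q^2}$. We fix $c_1$ so small that this is at most $m^{-11}$.

Reveal the vectors in increasing order of their indices. Conditionally on $\theta_1,\dots,\theta_{i-1}$, the probability that $i$ is $\frac1q$-bad with some witness $k\leq i$ is at most $N|\Gamma|m^{-11}\leq m^{-6}$. Hence the probability that there are $m^2$ such indices is at most $N^{m^2}m^{-6m^2}=m^{-2m^2}$. Revealing the vectors in decreasing order gives the same bound for witnesses $k\geq i$.

The unit ball of the operator norm has a $\frac1q$-net with at most $(1+2q)^{m^2}\leq m^{m^2}$ elements. An index that is $\frac3q$-bad for $W$ is $\frac1q$-bad for the nearest element of the net. By the union bound, we can choose the vectors so that \eqref{Covariance} holds and every $W$ with $\Vert W\Vert\leq1$ has at most $2m^2$ indices that are $\frac3q$-bad.

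Suppose now that $A\theta_i\in X_S$ for all $i$, and let $\Vert W\Vert\leq1$. Then $\langle A\theta_i,W\theta_i\rangle\leq h_{X_S}(W\theta_i)\leq q$ for every $i$. If $i$ is not $\frac3q$-bad, we have the better estimate
$$
h_{X_S}(W\theta_i)\leq3+q\max_{g\in S}|\tau(W^Tg)|.
$$
We average over $i$ and use $2m^2q/N\leq1$. By homogeneity we obtain, for every operator $W$,
$$
\tau(W^TA\Sigma)=\frac1N\sum_{i=1}^N\langle A\theta_i,W\theta_i\rangle\leq4\Vert W\Vert+q\max_{g\in S}|\tau(W^Tg)|.
$$
The right-hand side is the support function of $\{\Vert\cdot\Vert_1\leq4\}+q\aconv S$. Therefore $A\Sigma=E_0+a$, with $\Vert E_0\Vert_1\leq4$ and $a\in q\aconv S$. Finally, by \eqref{Covariance},
$$
\Vert A-A\Sigma\Vert_1\leq\Vert A\Sigma\Vert_1\Vert\Sigma^{-1}-I\Vert\leq\frac{4+q}{q-1}\leq2,
$$
so we can take $E=E_0+A-A\Sigma$.
\end{proof}

From now on the $\theta_i$ are as in Lemma \ref{Lifting} and $S=\Gamma\setminus H$. Only a fraction $1/q$ of the group is missing from $S$. The next lemma shows that this is enough to separate $X_S$ from $X_\Gamma$.

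\begin{lemma}\label{Trace}
If $AX_\Gamma\subseteq X_S$, $BX_S\subseteq\lambda X_\Gamma$ and $\rank(I-BA)\leq q$, then $\lambda\geq(q-2)/64$.
\end{lemma}

\begin{proof}
For each $g\in\Gamma$, the operator $qAg$ maps all the $\theta_i$ into $X_S$. By Lemma \ref{Lifting}, $Ag=E_g+a_g$ with $\Vert E_g\Vert_1\leq6/q$ and $a_g\in\aconv S$. Since $I\notin S$, \eqref{Character} gives $|\tau(Ag)|\leq8/q$. Writing $E=E_I$ and $a=a_I$, we have
$$
A=E+a,\qquad\Vert E\Vert_1\leq\frac6q,\qquad\Vert a\Vert\leq1,\qquad|\tau(ag)|\leq\frac{14}q\quad(g\in\Gamma).
$$
Next fix $g_0\in S$, apply Lemma \ref{Lifting} to $\frac q\lambda Bg_0$ and $X_\Gamma$, and multiply on the right by $g_0^{-1}$. We get
$$
B=F+b,\qquad\Vert F\Vert_1\leq\frac{6\lambda}q,\qquad b\in\lambda\aconv\Gamma.
$$
In particular $\Vert b\Vert\leq\lambda$ and
\begin{equation}\label{SmallTrace}
|\tau(ba)|=|\tau(ab)|\leq\frac{14\lambda}q.
\end{equation}

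We now compare $ba$ with the identity. At most $m/q$ singular values of $F$ exceed $6\lambda$, so $F=F_1+F_2$ with $\rank F_1\leq m/q$ and $\Vert F_2\Vert\leq6\lambda$. Then $I-ba=R+G$, where
$$
R=I-BA+F_1E,\qquad G=bE+Fa+F_2E.
$$
Here $\rank R\leq q+m/q\leq2m/q$ and $\Vert G\Vert_1\leq48\lambda/q$. Let $Q$ be the orthogonal projection onto the kernel of $R$. Then $(I-ba)Q=GQ$ and $\Vert I-Q\Vert_1\leq2/q$, so
$$
|\tau(I-ba)|\leq\Vert G\Vert_1+\Vert I-ba\Vert\,\Vert I-Q\Vert_1\leq\frac{48\lambda+2(1+\lambda)}q.
$$
Adding \eqref{SmallTrace}, we obtain $1\leq(64\lambda+2)/q$.
\end{proof}

It remains to realize the polars of $X_\Gamma$ and $X_S$ as central sections of two bodies that are close to each other.

\begin{proof}[Proof of Theorem \ref{ThmSymmetries}]
For $j\in\F_q$ and $y\in\R^m$ put
$$
|y|_j=q\max\{|\langle g\theta_i,y\rangle|\,:\,g\in\Gamma,\ g(0)=j,\ 1\leq i\leq N\}.
$$
These seminorms satisfy $|y|_j\leq q|y|$, and $|gy|_{g(j)}=|y|_j$ for $g\in\Gamma$. With $\F_q^*=\F_q\setminus\{0\}$, define
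\begin{align*}
K&=\Big\{(y,t)\in\R^m\times\R^{\F_q}\,:\,|y|\leq1,\ |y|_j\leq t_j\ \ \forall j\in\F_q,\ \sum_jt_j=q\Big\},\\
L_0&=\Big\{(y,t)\in\R^m\times\R^{\F_q^*}\,:\,|y|\leq1,\ |y|_j\leq t_j\ \ \forall j\in\F_q^*,\ \sum_jt_j=q-1\Big\},
\end{align*}
and $L=L_0\times[-1,1]$. Both $K$ and $L$ are convex bodies of dimension $m+q-1=n$ in their affine hulls. We identify these hulls with $\R^m\times\R^{q-1}$, taking as origins $(0,\mathbf1)$ and $(0,\mathbf1,0)$, where $\mathbf1=(1,\dots,1)$.

Both bodies are invariant under $y\mapsto-y$. The body $K$ is also invariant under $\Gamma$, which acts on $y$ and permutes the coordinates of $t$ transitively. In the same way $L$ is invariant under $H$, which is transitive on $\F_q^*$, and it is invariant under the reflection of the last coordinate. In each case the origin is the only common fixed point.

Let us estimate $d(K,L)$. Omitting the coordinate $t_0$ identifies $K$ with
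$$
K'=\Big\{(y,t)\in\R^m\times\R^{\F_q^*}\,:\,|y|\leq1,\ |y|_j\leq t_j\ \ \forall j\in\F_q^*,\ |y|_0+\sum_jt_j\leq q\Big\}.
$$
Let $w=(0,\mathbf1)$ in this space. The prism $\Pi=L_0+[0,1]w$ is an affine image of $L$. A point of $\frac13\Pi$ satisfies $|y|_0\leq q/3$ and $\sum t_j\leq2(q-1)/3$, so $\frac13\Pi\subseteq K'$. Conversely, let $(y,t)\in K'$, and put $\kappa=q/(q-1)$ and $z=(q-\sum t_j)/(q-1)\in[0,\kappa]$. Then $(y,t)+zw\in\kappa L_0$. Hence
$$
\tfrac13\Pi\subseteq K'\subseteq\kappa\Pi-\kappa w,
$$
and $d(K,L)\leq3\kappa\leq4$.

Finally, the sections of $K$ and $L$ through their origins in the direction of $\R^m$ are
$$
\{y:|y|\leq1,\ |y|_j\leq1\ \ \forall j\in\F_q\}\quad\text{and}\quad\{y:|y|\leq1,\ |y|_j\leq1\ \ \forall j\in\F_q^*\}.
$$
Their polars are $X_\Gamma$ and $X_S$. Lemma \ref{Sections}, with $k=q-1$, and Lemma \ref{Trace} give
$$
d(K^\circ,L^\circ)\geq\frac{q-2}{256}\geq c\sqrt{\frac n{\log n}},
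$$
as claimed.
\end{proof}

\end{document}
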